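\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Below}{\mathsf{Below}}

\title{Maintaining the Connectivity of Unit Disc Graphs\\ with Optimal Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the expected amortized update time of dynamic connectivity in unit disc graphs. The paper has two results:
\begin{itemize}
\item[(i)] The connected components of the unit disc graph of $n$ points in the plane can be maintained in $O(\log n)$ expected amortized time per insertion or deletion of a point, with $O(\log n)$ worst-case query time and linear expected space. The update time is optimal in the algebraic computation tree model. The previous bound was $O(\log^2 n)$, and $O(\log n\log\log n)$ had been announced.
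\item[(ii)] The lower envelope of $n$ arbitrary $x$-monotone pseudo-lines can be maintained in $O(\log n)$ expected amortized time per update, so that the lowest pseudo-line at a query abscissa is found in $O(\log n)$ expected time. Logarithmic bounds were known for straight lines.
\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
Let $P$ be a set of $n$ points in $\R^2$, called \emph{sites}. The \emph{unit disc graph} $G(P)$ joins two sites whenever their distance is at most~$1$. Sites are inserted and deleted online, and a query asks whether two given sites lie in the same component of $G(P)$. One update can create or destroy $\Theta(n)$ edges, so the graph has to be represented implicitly. An update needs $\Omega(\log n)$ amortized time even if the sites are collinear. The question is whether $O(\log n)$ time is enough in the plane.

We work on a real RAM with arithmetic, square roots, comparisons and random bits. Real numbers are never rounded. Bit operations on integers of $\Theta(\log n)$ bits are used only to save space. Our structures always answer correctly, and their answers do not depend on the random bits. The expected bounds therefore remain valid if each operation is chosen after seeing the earlier answers.

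\paragraph{Related work.}
In general graphs, connectivity can be maintained under edge updates in $O(\log^2 n)$ amortized time~\cite{HLT} and in $O(\log n(\log\log n)^2)$ expected amortized time~\cite{HHKPT}. In plane graphs, $O(\log n)$ time suffices~\cite{EITTWY}. Chan, P\u{a}tra\c{s}cu and Roditty~\cite{CPR} studied geometric intersection graphs and observed that unit discs admit polylogarithmic update time.

The closest work is that of Baumann et al.~\cite{BKK}, who obtain $O(\log^2 n)$ amortized update time and $O(\log n/\log\log n)$ query time for unit disc graphs. They group the sites into cells and detect edges between two cells with a maximal matching, which they maintain with dynamic envelopes of circular arcs. An earlier workshop abstract of Kaplan et al.~\cite{KMRS} introduced this scheme. It also announced a variant, based on a planar version of the graph of cells, with $O(\log n\log\log n)$ update time and $O(\log n)$ query time. For discs of different radii, see~\cite{BKK,BHRVW}.

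The main obstacle to a logarithmic bound is the envelope. For straight lines, the $O(\log^2 n)$ update time of Overmars and van Leeuwen~\cite{OvL} was reduced to $O(\log^{1+\eps}n)$~\cite{Chan01}, then to $O(\log n\log\log n)$~\cite{BJ00,KTT}, and finally to $O(\log n)$ by Brodal and Jacob~\cite{BJ02}; these three bounds are amortized. Agarwal et al.~\cite{ACHM} achieve $O(\log^2 n)$ for arbitrary pseudo-lines, and they note that the faster structures do not carry over directly. For emptiness queries with unit discs, Wang and Zhao~\cite{WZ} achieve $O(\log^{1+\eps}n)$ amortized update time.

\paragraph{Our results.} We first remove this obstacle and then solve the connectivity problem.

\textbf{\textit{Envelopes in logarithmic time.}}
Theorem~\ref{thm:envelope} gives $O(\log n)$ expected amortized update time and $O(\log n)$ expected query time for arbitrary pseudo-lines. We keep the curves in a buffer tree~\cite{Arge} of degree $O(b)$, ordered by ``slope''. A query descends along the path indicated by a sparse random sample. This path may miss the lowest curve, but then the curve is found in a short conflict list at the node where the path went wrong. Because insertions wait in buffers, the set below a node only shrinks between two flushes. As a result, an update creates only $O(1)$ list entries per level, in the expected amortized sense, and each entry costs $O(\log b)$ time.

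Several ingredients are borrowed. The deletion-only envelope is due to Hershberger and Suri~\cite{HS}. Reporting by conflict lists of random samples follows Clarkson and Shor~\cite{CS} and Chan~\cite{Chan00}. Applying a speed-up construction twice, starting from a structure with slow deletions, is an idea of Brodal and Jacob~\cite{BJ02}.

\textbf{\textit{Connectivity of unit disc graphs.}}
Theorem~\ref{thm:main}, our main result, gives $O(\log n)$ expected amortized update time and $O(\log n)$ query time. Theorem~\ref{thm:lower} shows that this update time is optimal. The query time $O(\log n/\log\log n)$ of~\cite{BKK} can be retained with update time $O(\log^{1+\eps}n)$. The matchings and the passage to a plane graph are ideas from~\cite{KMRS,BKK}; we give a complete reduction that needs neither rounding nor general position.

\paragraph{Road map of the paper.}
Section~\ref{sec:envelope} develops the envelope structure. Section~\ref{sec:connectivity} applies it to unit disc graphs and proves the lower bound. Section~\ref{sec:conclusion} lists what remains open.

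\section{Maintaining an Envelope in Logarithmic Time}
\label{sec:envelope}

\subsection{Preliminaries}

A \emph{curve} is the graph of a continuous function $\R\to\R$. The curves present at any one time are pseudo-lines: any two of them, $e$ and $f$, meet at a single abscissa $x(e,f)$ and cross there. We write $e\prec f$ if $e$ is the lower curve to the left of the crossing. We assume that $x(e,f)$ can be computed in constant time. We also assume that $\prec$ is given by keys that can be compared in constant time, even after their curves have been deleted. If all curves come from one family of pseudo-lines, each curve can serve as its own key.

To avoid a general position assumption, we compare curves at \emph{positions}. These are $-\infty$, $+\infty$, and the symbols $x^-<x^+$ for $x\in\R$, ordered in the natural way. For $e\prec f$ and a position $\xi$, we set
\[
e<_\xi f \quad\text{if } \xi\le x(e,f)^-, \qquad\text{and}\qquad f<_\xi e\quad\text{otherwise}.
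\]
Thus $<_{x^-}$ and $<_{x^+}$ are the vertical orders just left and just right of $x$. An imaginary curve $\infty$ lies above all others at every position. We use two queries on a set of curves:
\begin{itemize}
\item $\Min(\xi)$ returns the smallest curve with respect to $<_\xi$. By continuity, $\Min(x^-)$ is a lowest curve at $x$.
\item $\Below(\xi,e)$ reports all curves $g$ of the set with $g<_\xi e$. The curve $e$ need not belong to the set.
\end{itemize}

A \emph{vertex} is a pair $(e,f)$ with $e\prec f$, where $e$ may be a sentinel $\bot$ and $f$ may be a sentinel $\top$. If both are curves and $x=x(e,f)$, then a curve $g$ \emph{conflicts} with $(e,f)$ if $g<_{x^-}e$ or $g<_{x^+}f$. It conflicts with $(\bot,f)$ if $g\prec f$, with $(e,\top)$ if $e\prec g$, and always with $(\bot,\top)$. In each case the conflicting curves are the output of at most two $\Below$ queries, which we call the \emph{queries of the vertex}. The positions $\xi\ge x^+$ lie to the right of $(e,f)$, and all others lie to its left. Every position lies to the right of $(\bot,f)$ and to the left of $(e,\top)$.

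The curves on the lower envelope of a set $R$ appear in the order $e_1\prec\dots\prec e_r$. The \emph{breakpoints} of $R$ are $(\bot,e_1),(e_1,e_2),\dots,(e_r,\top)$, and the empty set has the single breakpoint $(\bot,\top)$. The following facts are immediate from the definitions.
\begin{itemize}
\item[(A)] A vertex is a breakpoint of $R$ if and only if its curves lie in $R$ and no curve of $R$ conflicts with it. Hence, under deletions, a breakpoint lasts until one of its own curves is deleted, and one deletion destroys at most two breakpoints.
\item[(B)] If $\xi$ lies to the right of $(e,f)$, and $g\prec f$ and $g<_\xi f$, then $g$ conflicts with $(e,f)$. The same holds if $\xi$ lies to the left of $(e,f)$, and $e\prec g$ and $g<_\xi e$.
\end{itemize}

For the sparse sample we use the following known structure.

\begin{lemma}[Agarwal et al.~\cite{ACHM}]
\label{lem:slow}
The lower envelope of $m$ pseudo-lines can be maintained as a balanced search tree, using $O(m)$ space and $O(\log^2m)$ time per insertion or deletion. Given such trees for two sets, where each curve of the first set precedes each curve of the second, the unique crossing of the two envelopes can be found in $O(\log m)$ time.
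\end{lemma}

A \emph{$p$-sample} contains each curve independently with probability $p$. We need two instances of the Clarkson--Shor argument~\cite{CS}.

\begin{lemma}
\label{lem:sampling}
Let $R$ be a $p$-sample of a finite set $A$ of pseudo-lines.
\begin{itemize}
\item[(i)] For a fixed position $\xi$, the expected number of curves of $A$ that conflict with one of the at most two breakpoints of $R$ enclosing $\xi$ is at most $8/p$.
\item[(ii)] Fix a sequence of deletions from $A$ and a set $V$ of vertices. Let $\varphi(p)$ be the expected number of vertices in $V$ that are, at some time, breakpoints of the surviving part of $R$. For each such vertex, count the surviving curves that conflict with it when it first becomes a breakpoint. The expected sum of these counts is at most $8\varphi(p/2)/p$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{configuration} consists of $a\le3$ defining curves and $\kappa$ other, killing curves. It is \emph{active} if $R$ contains all defining curves and no killing curve. Since $1-p\le(1-p/2)^2$ and $\kappa(1-p/2)^\kappa\le1/p$, we have
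\[
\kappa\,p^a(1-p)^\kappa\le \frac8p\,(p/2)^a(1-p/2)^\kappa .
\]
So, in any family of configurations, the expected sum of $\kappa$ over the active ones is at most $8/p$ times the expected number that are active for a $(p/2)$-sample.

For (i), take one configuration for each possible pair of consecutive breakpoints enclosing $\xi$, and one for $(\bot,\top)$. The killing curves are the conflicting ones. Exactly one configuration is active for any sample.

For (ii), take one configuration for each vertex of $V$ and each time at which it can first appear. This is either the start, or the deletion of a conflicting curve $g$ while the curves of the vertex survive. The defining curves are those of the vertex and, in the second case, $g$. The killing curves are the conflicting curves that survive at that time. By~(A), the active configurations are exactly the first appearances.
\end{proof}

\subsection{Deletion-only structures}

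The first lemma adapts a structure of Hershberger and Suri~\cite{HS} to pseudo-lines.

\begin{lemma}
\label{lem:decremental}
The lower envelope of $m\ge2$ pseudo-lines can be built, and maintained as a balanced search tree under any sequence of deletions, in $O(m\log m)$ total time.
\end{lemma}

\begin{proof}
Build a balanced binary tree on the curves in the order $\prec$. Each node keeps the envelope of the curves in its subtree as a linked list, and each curve points to its occurrences. The initial lists are obtained by merging. A surviving curve never leaves a list, so only $O(m\log m)$ entries are ever made.

To delete $e$, we repair the lists containing $e$ from the bottom up. Let $u$ be a node with such a list, and let $l$ and $r$ be its left and right child. By symmetry, assume that $e$ lies below $l$. The list of $u$ is a prefix of the list of $l$ followed by a suffix of the list of $r$. If $r$ has no curves, or if $e$ is not the last curve of the prefix, we replace $e$ by the new entries of $l$.

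Otherwise the crossing of the two envelopes moves to the left, within the interval where $e$ was lowest. We sweep leftwards from the old crossing along both envelopes until we find the new one, or to $-\infty$ if $l$ has become empty. In the list of $l$, the sweep visits only the new entries and the two former neighbors of $e$. In the list of $r$, all visited curves but the first become new entries of $u$. The time at $u$ is therefore proportional to one plus the number of new entries at $l$ and $u$, which sums to $O(m\log m)$.

The list at the root changes by $O(m)$ entries in total, so we can mirror it in a search tree.
\end{proof}

\begin{lemma}
\label{lem:report}
A set of $m\ge2$ pseudo-lines can be stored so that the construction and all deletions take $O(m\log m)$ expected time and space in total. A $\Min$ query takes $O(\log m)$ time, and a $\Below$ query with output size $z$ takes $O(\log^2m+z)$ expected time.
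\end{lemma}

\begin{proof}
Let $J=\lceil\log m\rceil$. For $0\le j<J$, draw a $2^{-j}$-sample $R_j$, independently for different $j$, and let $R_J=\emptyset$. We maintain the envelope of each $R_j$ by Lemma~\ref{lem:decremental}, in $O(m\log m)$ expected time altogether. As $R_0$ is the whole set, it answers $\Min$. Each breakpoint of each $R_j$ keeps a linked list of all surviving curves that conflict with it. Deleted curves are removed from these lists through cross pointers, at a cost charged to the creation of the entries.

A query $\Below(\xi,e)$ may start at any level $i$. It examines the levels $j=i,i+1,\dots$ until $R_j$ has no curve below $e$ at $\xi$. Then it scans the lists of the breakpoints of $R_j$ that enclose $\xi$. By~(B), these lists contain every curve to be reported.

The query passes level $j$ with probability at most $z2^{-j}$, independently for different levels. With $i'=\max\{i,\lceil\log(z+1)\rceil\}$, it thus reaches level $i'+a$ with probability at most $2^{-a(a-1)/2}$. Whether it reaches level $j$ is independent of $R_j$. If it does, the expected time at this level is $O(\log m+2^j)$, by Lemma~\ref{lem:sampling}(i). Summing over the levels gives the expected query time
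\begin{equation}
\label{eq:query}
O\bigl(2^i+z+(1+\log(1+z/2^i))\log m\bigr).
\end{equation}
For $i=0$, this is the claimed bound.

It remains to create the lists. Initially and after each deletion, we treat the levels $j<J$ in decreasing order. For each new breakpoint of $R_j$, we run its queries starting at level $j+1$. The levels used are independent of $R_j$, so~\eqref{eq:query} applies conditionally on $R_j$. By~(A), at most $3|R_j|+1$ breakpoints ever appear at level $j$, which is $O(m/2^j)$ in expectation. By Lemma~\ref{lem:sampling}(ii), their lists have expected total size $O(m)$. Hence level $j$ costs $O(m+2^{-j}m\log m)$ expected time, and the sum over $j$ is $O(m\log m)$.
\end{proof}

\begin{corollary}
\label{cor:bag}
A set that receives at most $s$ insertions can be maintained in $O(\log s)$ expected amortized time per insertion, deletions included, so that a $\Below$ query with output size $z$ takes $O(\sqrt s\log^2s+z)$ expected time.
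\end{corollary}

\begin{proof}
Keep the most recent curves in a plain list. After every $\lceil\sqrt s\rceil$ insertions, turn this list into a new structure of Lemma~\ref{lem:report}. A query scans the list and asks each of the at most $\sqrt s$ structures.
\end{proof}

\subsection{Data structure and operations}
\label{sec:structure}

Let $\Delta$ be a nondecreasing function. A \emph{$\Delta$-structure} of capacity $N\ge2$ maintains an initially empty set under deletions and at most $N$ insertions, with the following guarantees for every fixed sequence of operations:
\begin{itemize}
\item $I$ insertions and $D$ deletions take $O((I+1)\log N+D\Delta(N))$ expected time;
\item a $\Min$ query takes $O(\log N)$ expected time;
\item the expected size is $O(N\log N)$.
\end{itemize}
Given $\Delta$-structures, we construct a structure of capacity $N$ in which a deletion costs only $\Delta(s)$ extra time, for a much smaller $s$. Choose an integer $b$ with $4+\log N\le b=O(N^{1/11})$, and set
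\[
h=\lceil\log_bN\rceil,\qquad k=b^8,\qquad t=b^{10},\qquad s=4t .
\]
Note that $h\le b$ and $h\log s=O(\log N)$.

\paragraph{The tree.}
Each insertion creates a \emph{record} for its curve. A deletion leaves the record in place as a dummy key, and equal keys are ordered by insertion time. We keep all records in one global search tree, and also in a tree $\cT$ whose leaves have level $0$ and whose root has level $h$. Every node of $\cT$ is responsible for an interval of keys, and the intervals of its children partition this interval. Every record lies in the \emph{buffer} of exactly one node, whose interval contains its key. The \emph{weight} of a node is the number of records in the buffers of its subtree. Between operations, we require:
\begin{itemize}
\item[(I1)] The buffer of an inner node has fewer than $t$ records.
\item[(I2)] A node of level $i$ has weight less than $4tb^i$. If it has a sibling, its weight is at least $tb^i$.
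\end{itemize}
Thus a node has at most $4b$ children, and every buffer has fewer than $s$ records. Initially, $\cT$ is a path with empty buffers.

Let $B(v)$ be the set of undeleted curves in the buffer of $v$, and let $A(v)$ be the union of these sets over the subtree of $v$. When a curve is inserted, it joins the \emph{sample} $R$ with probability $1/k$. A \emph{bridge} of an inner node $v$ is a breakpoint of $R\cap(A(v)\setminus B(v))$ whose two members do not come from the same child; sentinels belong to no child. Between two consecutive bridges, all curves on the envelope of this set come from one child, the \emph{owner} of that slab. So $v$ has at most $4b+1$ bridges.

For a bridge $\beta=(e,f)$ of $v$, let $K(\beta)$ be the set of curves in $A(v)\setminus B(v)$ that conflict with $\beta$. If $f\ne\top$, let $K^-(\beta)$ consist of those that come from children before the child of $f$. If $e\ne\bot$, let $K^+(\beta)$ consist of those that come from children after the child of $e$. These sets are the \emph{lists} of $\beta$. The bridge $(\bot,\top)$ has the single list $K(\beta)$.

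A node $v$ stores:
\begin{itemize}
\item the set $B(v)$, once in a $\Delta$-structure of capacity $s$ and once in the structure of Corollary~\ref{cor:bag};
\item the set $R\cap A(v)$, in the structure of Lemma~\ref{lem:slow};
\item if $v$ is an inner node, the sorted array of its bridges, with each list in the structure of Lemma~\ref{lem:report}.
\end{itemize}
We call the structures for buffers and lists \emph{secondary}. Each of them uses its own random bits. Every curve keeps pointers to its occurrences in them.

\paragraph{Queries.}
The \emph{search} for a position $\xi$ from a node $v$ selects some of the stored sets. It first selects $B(v)$, and it stops if $v$ is a leaf. If the only bridge of $v$ is $(\bot,\top)$, it selects the list of this bridge and stops. Otherwise it finds, by binary search, the consecutive bridges $\beta$ and $\beta'$ to the left and right of $\xi$. It selects $K^-(\beta)$ and $K^+(\beta')$, and it continues from the owner of the slab between them.

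\begin{lemma}
\label{lem:cover}
The search for $\xi$ from $v$ selects at most $3(h+1)$ pairwise disjoint subsets of $A(v)$. Together they contain every $g\in A(v)$ such that no curve of $R\cap A(v)$ lies below $g$ at $\xi$.
\end{lemma}

\begin{proof}
The sets selected at one node are disjoint from each other and from the subtree in which the search continues. This gives the first claim.

We prove the second by induction on the level. It is clear if $g\in B(v)$ or if the search stops at $v$. Otherwise let $u$ be the owner of the slab containing $\xi$. If $g\in A(u)$, the induction hypothesis applies. Suppose that $g$ comes from a child before $u$, and write $\beta=(e,f)$. Then $f\in R\cap A(u)$, so $g\prec f$, and $g<_\xi f$ by the assumption on $g$. By~(B), $g$ conflicts with $\beta$, and so $g\in K^-(\beta)$. In the same way, $g\in K^+(\beta')$ if $g$ comes from a child after $u$.
\end{proof}

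To answer $\Min(\xi)$, we search from the root, ask $\Min(\xi)$ in each selected set, and return the lowest answer. This is correct by Lemma~\ref{lem:cover}. The same search also produces the lists of a new bridge.

\begin{lemma}
\label{lem:bridge}
Suppose that all proper descendants of an inner node $v$ are up to date. Then the bridges of $v$ can be found in $O(k)$ time. For a bridge $\beta$, the set $K(\beta)$ can be computed in $O(k+|K(\beta)|)$ expected time.
\end{lemma}

\begin{proof}
Any two nonempty sample envelopes of children of $v$ cross exactly once. The usual stack-based scan finds the envelope of these envelopes with $O(b)$ crossing computations. By Lemma~\ref{lem:slow}, this gives the bridges in $O(b\log N)=O(k)$ time.

Let $\Below(\xi,e)$ be a query of $\beta$. By~(A), no sample curve in a child of $v$ lies below $e$ at $\xi$. Hence Lemma~\ref{lem:cover} applies, in each child, to every curve that has to be reported. We search for $\xi$ from every child and ask $\Below(\xi,e)$ in all selected sets. There are $O(bh)=O(b^2)$ such sets. They are disjoint, so no curve is reported twice by this query. Apart from its output, each set costs $O(\sqrt s\log^2s+\log^2N)=O(b^6)$ expected time. The total overhead is $O(b^8)=O(k)$.
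\end{proof}

\paragraph{Updates.}
To \emph{insert} a curve, we add its record to the buffer of the root. If this violates (I1), we proceed as follows.
\begin{enumerate}
\item \emph{Flush} the root, that is, move each record in its buffer to the buffer of the appropriate child. Recursively flush each inner child that now violates (I1).
\item Rebuild each topmost node $v$ that violates the upper bound in (I2). Such a node is not the root, since $N\le b^h$. All its proper ancestors have just been flushed, so its records are consecutive in the global search tree. If $v$ has level $i$, cut this sequence into pieces with sizes in $[tb^i,2tb^i)$, and replace $v$ by one node per piece. Subdivide the pieces in the same way on the lower levels, and put all records into the leaves.
\item Give empty buffer structures to all flushed nodes and all new nodes. Insert each undeleted curve that was relocated into the structures of its final buffer. Insert each sample curve into the sample structure of every subtree that it entered.
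\item \emph{Restart} the remaining flushed nodes and the new inner nodes, from the bottom up. To restart a node, discard its bridges and lists and compute them afresh by Lemma~\ref{lem:bridge}.
\end{enumerate}
Records leave a buffer only when its structures are discarded, so the capacity $s$ is respected.

To \emph{delete} a curve $g\in B(v)$, we remove it from the two structures for $B(v)$ and from all lists that contain it. If $g\notin R$, no bridge changes and we are done. If $g\in R$, we also remove it from the sample structures of $v$ and its ancestors. Then we recompute the bridges of the proper ancestors, from the bottom up. Surviving bridges keep their lists, and the lists of new bridges are computed by Lemma~\ref{lem:bridge}.

\subsection{Bounding the running time}

The shape of $\cT$, the contents of the buffers, and the times of all restarts depend only on the sequence of updates, and not on $R$. Once $R$ is fixed as well, so are the operations on every secondary structure. We may therefore apply the expected bounds of the secondary structures conditionally on $R$.

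A \emph{phase} of an inner node $v$ lasts from a restart until $v$ is flushed or discarded. During a phase, the children of $v$ stay the same and their sets only lose curves. Before its first restart, a node of the initial path has no curves below it and incurs no cost for bridges.

\begin{lemma}
\label{lem:phase}
Consider a phase of $v$ in which $D_v$ curves are deleted from $A(v)\setminus B(v)$. With probability at least $1-N^{-11}$, no list of $v$ in this phase has more than $s$ curves. The expected time for creating and updating the bridges and lists of $v$ in this phase is $O((bk+D_v)\log b)$.
\end{lemma}

\begin{proof}
A vertex with more than $s$ conflicts at a given time is a breakpoint at that time with probability at most $(1-1/k)^s\le \exp(-4b^2)\le N^{-16}$. There are at most $(N+1)^3\le N^5$ choices of a vertex and a time. This proves the first claim.

Let $D'$ be the number of sample curves among the $D_v$ deleted ones. We compute the bridges $1+D'$ times. At most $4b+1$ bridges exist at the end of the phase, and by~(A) at most $2D'$ were destroyed earlier. So at most $4b+1+2D'$ bridges ever appear, which is $O(b+D_v/k)$ in expectation.

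This count holds for every sample. Apply Lemma~\ref{lem:sampling}(ii) with $p=1/k$ to the vertices whose members do not come from the same child. Then $\varphi(p/2)\le4b+1+D_v/k$, so the sets $K(\beta)$ have expected total size $O(bk+D_v)$ at their creation.

By Lemmas~\ref{lem:bridge} and~\ref{lem:report}, a bridge with $|K(\beta)|\le s$ costs $O(k+|K(\beta)|\log s)$ expected time, including all later deletions from its lists. Since $\log s=O(\log b)$, these costs sum to the claimed bound. Larger sets $K(\beta)$ occur with probability at most $N^{-11}$ and then add $O(N^2\log N)$ expected time, which is negligible.
\end{proof}

\begin{lemma}
\label{lem:reduction}
The structure of Section~\ref{sec:structure} handles $I$ insertions and $D$ deletions in $O((I+1)\log N+D\Delta(s))$ expected time, and a $\Min$ query in $O(\log N)$ expected time. It consists of $O(N/s)$ secondary structures of expected size $O(s\log s)$ each, and of further data of expected size $O(N)$.
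\end{lemma}

\begin{proof}
Flushes move each record at most $h$ times. A node of level $i$ is created with weight less than $2tb^i$. If it triggers a rebuild at weight $w\ge4tb^i$, then at least $w/2$ records have been moved into it. So the total weight of all rebuilt subtrees is at most $2hI$.

Each move, and each record in a rebuild, costs $O(\log s)$ expected amortized time for routing and for the buffer structures. It also causes $O(h)$ updates of sample structures with probability $1/k$, which adds $O(h\log^2N/k)=O(1)$ expected time. The same is true for a deletion. Each deleted curve is removed from exactly one $\Delta$-structure. Including the initialization and the global search tree, these costs are $O((I+1)\log N+D\Delta(s))$.

A flush moves at least $t$ records, and a rebuild of weight $w$ creates $O(w/t)$ nodes. Hence there are $O(hI/t)$ phases. Every deletion is counted in at most $h$ of them. By Lemma~\ref{lem:phase}, all phases together take expected time
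\[
O\bigl((bk\cdot hI/t+hD)\log b\bigr)=O(I\log N),
\]
where we used $bk\le t$ and $D\le I$.

A query visits at most $h+1$ nodes. At each of them it performs one binary search and at most three secondary $\Min$ queries. By the first claim of Lemma~\ref{lem:phase}, this takes $O(\log s)$ expected time per level, and $O(\log N)$ in total.

Finally, (I2) implies that $\cT$ has $O(h+N/t)$ nodes. This is $O(N/s)$, because $hs=O(b^{11})=O(N)$. The numbers of buffers and lists obey the same bound. Lists with more than $s$ curves are again negligible. The sample structures have expected total size $O(N/s+hN/k)=O(N)$.
\end{proof}

\paragraph{Bootstrapping.}
We start from a structure in the style of Preparata~\cite{Prep}, which keeps the envelope in a search tree ordered by $\prec$. To insert $g$, we find its two neighbors in this order and test whether $g$ conflicts with their breakpoint. If it does, we add $g$ and remove the hidden curves one by one on both sides. This takes $O(\log N)$ amortized time. To delete a curve, we rebuild from scratch. We get a $\Delta_0$-structure with $\Delta_0(N)=N\log N$.

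Apply Lemma~\ref{lem:reduction} to it, with $b=4+\lceil\log N\rceil+\lceil N^{1/200}\rceil$. Then $s=O(N^{1/20})$ and $\Delta_0(s)=O(N^{1/10})$. We get a $\Delta_1$-structure with $\Delta_1(N)=N^{1/10}$.

Apply the lemma once more, to the $\Delta_1$-structure, with $b=4+\lceil\log N\rceil$. Now $s=O(\log^{10}N)$ and $\Delta_1(s)=O(\log N)$. So insertions and deletions both take $O(\log N)$ expected amortized time.

The expected size of this last structure is $O(N\log\log N)$, and we reduce it by packing. Each secondary structure on at most $s$ curves gets a table of these curves and its own array of memory cells, which is doubled or compacted as needed. It names a curve by its index in the table, and a crossing by its two curves. It never uses more than $s^{O(1)}$ cells, so a cell needs only $O(\log s)$ bits. The expected $O(s\log s)$ cells then fit into $O(s)$ words, as $\log^2s=O(\log N)$. The total expected size becomes $O(N)$.

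To remove the capacity, suppose that we have $n_0$ curves. We insert them into a structure of capacity $2n_0+2$, and we start over after $\lfloor n_0/2\rfloor+1$ updates. This proves the following theorem.

\begin{theorem}
\label{thm:envelope}
A set of $n$ $x$-monotone pseudo-lines can be maintained in $O(n)$ expected space, with $O(\log n)$ expected amortized time per insertion or deletion, so that a lowest pseudo-line at a query abscissa can be found in $O(\log n)$ expected time. The pseudo-line returned does not depend on the random bits.
\end{theorem}

\section{Maintaining the Components of a Unit Disc Graph}
\label{sec:connectivity}

We select a locally sparse set of sites that has the same connectivity as $P$, and we turn its unit disc graph into a plane graph. Section~\ref{sec:overview} describes the selection, and Section~\ref{sec:witness} maintains it with Theorem~\ref{thm:envelope}. Section~\ref{sec:plane} treats the plane graph, and Section~\ref{sec:lower} gives the lower bound.

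\subsection{Overview of the data structure}
\label{sec:overview}

Let $\rho=1/20$. We keep a search tree of real numbers, called \emph{$x$-anchors}, any two of which differ by more than $\rho$. A new site is assigned an anchor within $\rho$ of its $x$-coordinate. If there is none, this coordinate becomes a new anchor. An anchor is removed when no site uses it. We treat the $y$-coordinates in the same way.

A \emph{cell} is a nonempty set of all sites with the same two anchors, and the point formed by these anchors is its \emph{center}. The cells are kept in a search tree, ordered lexicographically by center. Only $O(1)$ centers lie within any constant distance of a point, and they can be found in $O(\log n)$ time.

Every site is within $\sqrt2\rho<0.075$ of the center of its cell, so every cell is a clique. If the centers of two cells are at distance at most $0.85$, all pairs of their sites are adjacent. If the distance exceeds $1.15$, no pair is. In the remaining case we call the two cells a \emph{critical pair}. Each cell belongs to at most $M$ critical pairs, for an absolute constant $M$.

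We choose one \emph{representative} in each cell. For each critical pair that is joined by an edge of $G(P)$, we choose one such edge as its \emph{witness}. Let $W$ consist of the representatives and the endpoints of the witnesses. Each cell has $O(1)$ sites in $W$. Moreover, two cells are joined by an edge of $G(P)$ exactly if they are joined by an edge of $G(W)$. Therefore two sites are connected in $G(P)$ if and only if their representatives are connected in $G(W)$.

An insertion or deletion of a site is handled in three steps.
\begin{enumerate}
\item Update the anchors, the cell of the site, and its representative.
\item Update the witnesses of the at most $M$ critical pairs that contain this cell.
\item For each of the $O(1)$ sites that enter or leave $W$, update the components of $G(W)$.
\end{enumerate}
Step 1 takes $O(\log n)$ time. We now implement the other two.

\subsection{Maintaining the witnesses}
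\label{sec:witness}

Let $C,C'$ be a critical pair with centers $c,c'$. After a rotation by a multiple of $90^\circ$, we have $|c'_x-c_x|\le c'_y-c_y$, and we say that $C'$ lies \emph{above} $C$. Then $c'_y-c_y>0.6$ and $|c'_x-c_x|<0.82$. So each site $q\in C'$ is higher than every site of $C$, and $q_x$ lies in the interval $X=[c_x-0.9,\,c_x+0.9]$.

\begin{lemma}
\label{lem:neighbor}
A subset $U$ of a cell $C$ can be maintained in linear expected space and $O(\log n)$ expected amortized time per update, so that the following query takes $O(\log n)$ expected time. Given a site $q$ in any cell that forms a critical pair with $C$ and lies above it, return a neighbor of $q$ in $U$, or report that there is none. The answer does not depend on the random bits.
\end{lemma}

\begin{proof}
For $p\in C$ and $x\in X$, we have $|x-p_x|\le0.95$. Define
\[
e_p(x)=-p_y-\sqrt{1-(x-p_x)^2}\qquad (x\in X),
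\]
and extend $e_p$ continuously to $\R$ by two rays of slope $-p_x$. Since $q_y>p_y$, the sites $p$ and $q$ are adjacent exactly if $e_p(q_x)\le-q_y$. It thus suffices to test a site whose curve is lowest at $q_x$.

Suppose that $p_x<p'_x$. The function $u\mapsto-\sqrt{1-u^2}$ is strictly convex, so $e_p-e_{p'}$ is strictly increasing on $X$. Outside $X$, this difference has slope $p'_x-p_x>0$. Hence the two curves cross exactly once, and $e_p\prec e_{p'}$. Their crossing is found in constant time, by solving a linear equation or by intersecting two circles.

Among the sites of $U$ with the same $x$-coordinate, only the highest one matters. We keep $U$ in lexicographic order and store the curves of these highest sites in the structure of Theorem~\ref{thm:envelope}, with keys $p_x$. An update of $U$ causes at most one deletion followed by at most one insertion there.
\end{proof}

\begin{lemma}
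\label{lem:witness}
The witnesses can be maintained in $O(n)$ expected space and $O(\log n)$ expected amortized time per update of $P$.
\end{lemma}

\begin{proof}
As in~\cite{KMRS,BKK}, we maintain a maximal matching of the edges between the two cells of each critical pair. It is nonempty exactly if the cells are joined by an edge, and its oldest edge serves as the witness. The unmatched sites on each side are stored by Lemma~\ref{lem:neighbor}.

A new site searches for an unmatched neighbor on the other side. If it finds one, the two are matched, and otherwise the new site is stored as unmatched. When an unmatched site is deleted, we just remove it. When a matched site is deleted, we treat its partner as a new site. Each case preserves maximality and uses $O(1)$ operations of Lemma~\ref{lem:neighbor}. The resulting sequences of operations do not depend on the random bits.

A new cell may form a critical pair with a large old cell, for which we have no time to build a structure. So each cell keeps $M$ copies of the structure of Lemma~\ref{lem:neighbor} for each of the four directions. A copy that is not in use holds all sites of the cell, and a new critical pair takes such a copy. A pair ceases to exist only when one of its cells becomes empty. Its matching is then empty, so the copy on the other side again holds all sites and can be released.
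\end{proof}

\subsection{Maintaining a plane graph}
\label{sec:plane}

Draw every edge of $G(W)$ as a segment. Let $H$ be the plane graph whose vertices are the sites of $W$ and the points where two non-parallel segments meet. Its edges are the pieces into which these vertices cut the union of the segments.

\begin{lemma}
\label{lem:plane}
Two sites of $W$ are connected in $H$ if and only if they are connected in $G(W)$. The graph $H$ has size $O(n)$ and bounded degree. When a site enters or leaves $W$, only $O(1)$ vertices and edges of $H$ change, and they can be found in $O(\log n)$ time.
\end{lemma}

\begin{proof}
Each edge of $G(W)$ is a path in $H$. Conversely, a path in $H$ runs along a sequence of segments in which consecutive segments share a point; here we regard a site as a segment of length zero. If two segments of length at most $1$ share a point, then each has an endpoint within $1/2$ of that point. These two endpoints are equal or adjacent in $G(W)$. This proves the first claim.

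A disc of constant radius contains $O(1)$ sites of $W$, which gives the bounds on size and degree. If $p$ enters or leaves $W$, the segments that change lie within distance $1$ of $p$. Edges of $H$ have length at most $1$, so all changes to $H$ lie within distance $2$ of $p$. They are determined by the $O(1)$ sites of $W$ within distance $4$ of $p$, which we find through their cells. We access the vertices of $H$ by a search tree on their coordinates.
\end{proof}

We use the following result of Eppstein et al.~\cite{EITTWY}. A minimum spanning forest of a plane graph of size $m$ can be maintained in $O(m)$ space and $O(\log m)$ amortized time per insertion or deletion of an edge or an isolated vertex. Each new edge must respect the embedding and come with its places in the cyclic orders at its endpoints.

We apply this result to $H$, with insertion times as weights. In each change of $H$ we perform the deletions before the insertions, so every intermediate graph is a plane straight-line graph. The places of a new edge are found in constant time, since degrees are bounded. The weights are distinct, so each operation changes $O(1)$ edges of the forest.

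We mirror the forest in Euler-tour trees~\cite{HK,HLT}. If these are stored as search trees of degree $\Theta(d)$, a link or cut takes $O(d\log n/\log d)$ time, and a connectivity query takes $O(\log n/\log d)$ worst-case time. We choose $d=2$ or $d=\Theta(\log^\eps n)$; in the second case we rebuild when $n$ has doubled or halved. With Lemmas~\ref{lem:witness} and~\ref{lem:plane}, this yields our main result.

\begin{theorem}
\label{thm:main}
The unit disc graph of $n$ sites in the plane can be maintained in $O(n)$ expected space with either of the following guarantees.
\begin{itemize}
\item[(i)] Inserting or deleting a site takes $O(\log n)$ expected amortized time, and a connectivity query takes $O(\log n)$ worst-case time.
\item[(ii)] For any fixed $\eps>0$, an update takes $O(\log^{1+\eps}n)$ expected amortized time, and a query takes $O(\log n/\log\log n)$ worst-case time.
\end{itemize}
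\end{theorem}

\subsection{A matching lower bound}
\label{sec:lower}

Our structure touches the coordinates only through the operations of an algebraic computation tree. In this model, a standard argument shows that the update time in Theorem~\ref{thm:main}(i) cannot be improved.

\begin{theorem}
\label{thm:lower}
In the algebraic computation tree model, every Las Vegas structure for connectivity in unit disc graphs needs $\Omega(n\log n)$ expected time on some sequence of $n+2$ insertions and one query.
\end{theorem}

\begin{proof}
Given $x\in\R^n$, insert $(0,0)$, $(n+1,0)$ and the points $(x_i,0)$, and ask whether the first two are connected. They are if and only if $x$ is a permutation of $(1,\dots,n)$.

Suppose that the expected time is at most $T$ on every input. Fix the random bits so that the average time over the $n!$ permutations is at most $T$, and reject after $2T$ steps. The resulting tree accepts at least $n!/2$ permutations. Each of them is an isolated point of the accepted set, because all nearby inputs are valid and have a negative answer. By Ben-Or's theorem~\cite{BenOr}, the set accepted by a tree of depth $2T$ has $2^{O(T+n)}$ components. Hence $T=\Omega(n\log n)$.
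\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The expected amortized update time of dynamic connectivity in unit disc graphs is $\Theta(\log n)$. The upper bound rests on a logarithmic-time structure for envelopes of arbitrary pseudo-lines. We have not tried to optimize the constants, which are large. Three questions remain:
\begin{itemize}
\item[(i)] Can Theorems~\ref{thm:envelope} and~\ref{thm:main} be made deterministic, or their update bounds worst-case?
\item[(ii)] Can connectivity queries be answered in $o(\log n)$ time while updates take $O(\log n)$ time?
\item[(iii)] Is logarithmic update time possible for discs whose radii differ by at most a constant factor? The neighbor query of Lemma~\ref{lem:neighbor} then depends on the radius of the query disc, so a single planar envelope no longer answers it.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ACHM} P.~K. Agarwal, R.~Cohen, D.~Halperin, and W.~Mulzer. Maintaining the union of unit discs under insertions with near-optimal overhead. In \emph{Proc. 35th SoCG}, pages 26:1--26:15, 2019. Full version: arXiv:1903.10943.

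\bibitem{Arge} L.~Arge. The buffer tree: A technique for designing batched external data structures. \emph{Algorithmica}, 37:1--24, 2003.

\bibitem{BKK} A.~Baumann, H.~Kaplan, K.~Klost, K.~Knorr, W.~Mulzer, L.~Roditty, and P.~Seiferth. Dynamic connectivity in disk graphs. \emph{Discrete Comput. Geom.}, 71:214--277, 2024.

\bibitem{BenOr} M.~Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. 15th STOC}, pages 80--86, 1983.

\bibitem{BHRVW} S.~de Berg, I.~van der Hoog, E.~Rotenberg, J.~M. Vistisen, and S.~Wong. A dynamic $(1+\eps)$-spanner for disk intersection graphs. arXiv:2604.25397, 2026.

\bibitem{BJ00} G.~S. Brodal and R.~Jacob. Dynamic planar convex hull with optimal query time and $O(\log n\cdot\log\log n)$ update time. In \emph{Proc. 7th SWAT}, pages 57--70, 2000.

\bibitem{BJ02} G.~S. Brodal and R.~Jacob. Dynamic planar convex hull. In \emph{Proc. 43rd FOCS}, pages 617--626, 2002.

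\bibitem{Chan00} T.~M. Chan. Random sampling, halfspace range reporting, and construction of $(\le k)$-levels in three dimensions. \emph{SIAM J. Comput.}, 30:561--575, 2000.

\bibitem{Chan01} T.~M. Chan. Dynamic planar convex hull operations in near-logarithmic amortized time. \emph{J. ACM}, 48:1--12, 2001.

\bibitem{CPR} T.~M. Chan, M.~P\u{a}tra\c{s}cu, and L.~Roditty. Dynamic connectivity: Connecting to networks and geometry. \emph{SIAM J. Comput.}, 40:333--349, 2011.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{EITTWY} D.~Eppstein, G.~F. Italiano, R.~Tamassia, R.~E. Tarjan, J.~Westbrook, and M.~Yung. Maintenance of a minimum spanning forest in a dynamic plane graph. \emph{J. Algorithms}, 13:33--54, 1992.

\bibitem{HK} M.~R. Henzinger and V.~King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. \emph{J. ACM}, 46:502--516, 1999.

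\bibitem{HS} J.~Hershberger and S.~Suri. Applications of a semi-dynamic convex hull algorithm. \emph{BIT}, 32:249--267, 1992.

\bibitem{HLT} J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 48:723--760, 2001.

\bibitem{HHKPT} S.-E. Huang, D.~Huang, T.~Kopelowitz, S.~Pettie, and M.~Thorup. Fully dynamic connectivity in $O(\log n(\log\log n)^2)$ amortized expected time. \emph{TheoretiCS}, 2, 2023.

\bibitem{KMRS} H.~Kaplan, W.~Mulzer, L.~Roditty, and P.~Seiferth. Dynamic connectivity for unit disk graphs. In \emph{Abstracts of the 32nd European Workshop on Computational Geometry}, 2016.

\bibitem{KTT} H.~Kaplan, R.~E. Tarjan, and K.~Tsioutsiouliklis. Faster kinetic heaps and their use in broadcast scheduling. In \emph{Proc. 12th SODA}, pages 836--844, 2001.

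\bibitem{OvL} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. System Sci.}, 23:166--204, 1981.

\bibitem{Prep} F.~P. Preparata. An optimal real-time algorithm for planar convex hulls. \emph{Commun. ACM}, 22:402--405, 1979.

\bibitem{WZ} H.~Wang and Y.~Zhao. Dynamic unit-disk range reporting. In \emph{Proc. 42nd STACS}, 2025.

\end{thebibliography}

\end{document}
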